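\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathscr B}
\newcommand{\ep}{\varepsilon}

\title{\textbf{An almost Chebyshev property\\ for balances and Abelian integrals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The criterion of Grau, Ma\~nosas and Villadelprat reduces the study of certain Abelian integrals to that of balances $Q(x)-Q(\sigma(x))$, where $\sigma$ is an involution preserving a function $A$. If $A$ and $Q$ have degrees $n$ and $d$, B\'ezout's theorem allows about $nd/2$ zeros. We prove that, for fixed $A$ with nondegenerate real critical points and for $d$ large, there are only $O(d\log^2n)$ real zeros, even when all the wells of $A$ are counted together. The order $d\log n$ is attained. This determines, up to one logarithm, the growth rate in the real infinitesimal Hilbert problem in dimension zero. We deduce the same bounds for the Abelian integrals $\int f(x)y^{2s-1}dx$ of $A(x)+y^{2m}$ with $s$ large, and the upper bound for limit cycles of piecewise Hamiltonian systems. The proof rests on a new subharmonicity property of the entropy of a moving ultrametric.
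\end{abstract}

\section{Introduction and statement of the result}

The infinitesimal version of Hilbert's 16th problem, posed by Arnold \cite{Arn}, asks how many real zeros an Abelian integral $I(h)=\int_{\gamma_h}\omega$ can have, where $\gamma_h$ runs over the ovals of a polynomial $H$. These zeros control the limit cycles born from the ovals under a perturbation. The first explicit uniform bound is due to Binyamini, Novikov and Yakovenko \cite{BNY}, and a polynomial one was found recently by Dong, Liu and Sun \cite{DLS}. Both are far larger than the dimension of the space of integrals. In many concrete families, by contrast, that space is Chebyshev: the number of zeros is less than the dimension. One would like to know how much of this behaviour survives in high degree.

For $H=A(x)+B(x)y^{2m}$, Grau, Ma\~nosas and Villadelprat \cite{GMV} moved the question to functions of one variable. If $\sigma$ is the involution with $A\circ\sigma=A$ near a minimum of $A$, they call
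\[
 \B_\sigma(Q)=Q-Q\circ\sigma
\]
the \emph{balance} of $Q$. They show that, for $s$ large enough, the integrals $\int_{\gamma_h}f_i(x)y^{2s-1}dx$ inherit the Chebyshev property from certain balances. Ma\~nosas and Villadelprat \cite{MV} later allowed some extra zeros. In both papers the zeros of the balances are examined example by example, by means of resultants.

Balances are also the Abelian integrals of dimension zero, over simple cycles, of Gavrilov and Movasati \cite{GM}. For polynomials $A$ and $Q$ of degrees $n$ and $d$, these authors showed that the maximal number of complex zeros of one branch lies between $d-1-[d/n]$ and $(n-1)(d-1)/2$. The first number comes from the dimension and the second from B\'ezout's theorem. They suggested that over the reals the truth is close to the first. (See \cite{BMNP} for the complex problem on general zero-cycles.) As far as we know, no general bound with a coefficient of $d$ smaller in order than $n$ was available. Such a bound has to use that both points $x$ and $\sigma(x)$ are real. Indeed, Lundberg \cite[Lemma 5]{Lun} shows that the real part of a polynomial, evaluated along a non-real algebraic branch, can have a number of zeros comparable to the product of the two degrees.

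We work on an arbitrary real curve. Let $X$ be a compact connected Riemann surface with an antiholomorphic involution $\tau$, whose fixed set we denote by $X_\R$. Let $A$ be a real meromorphic function of degree $n\geqslant2$ on $X$. We assume the following.
\begin{itemize}
\item[(H)] If two distinct points of $X_\R$ lie in the same fibre of $A$, then both have ramification index at most $2$.
\end{itemize}
Fix a nonzero effective $\tau$-invariant divisor $D$, and let $L(kD)$ be the space of real meromorphic functions with poles bounded by $kD$. Let $U\subset X_\R$ be a finite union of open arcs that contains no critical point or pole of $A$ and no point of $D$. Let $\sigma\colon U\to U$ be a continuous involution without fixed points such that $A\circ\sigma=A$. We denote by $Z(Q)$ the number of pairs $\{x,\sigma(x)\}$ at which $\B_\sigma(Q)$ has an isolated zero, counted with multiplicities.

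The basic case is $X=\PP^1$ and $D=\infty$, with $A$ a polynomial whose real critical points are nondegenerate. Then (H) holds and $L(kD)$ consists of the real polynomials of degree at most $k$. The set $U$ may cover all the wells of $A$ at once. Our main result is the following.

\begin{bigtheo}\label{A}
Under the above assumptions,
\[
 \limsup_{k\to\infty}\ \sup_{Q\in L(kD)}\frac{Z(Q)}{k\deg D}\leqslant 260\,(\log_2n)^2 .
\]
\end{bigtheo}

In geometric terms, the plane curve parametrized by $(A,Q)$ has up to the order of $nd$ double points, where $d=k\deg D$. Theorem~\ref{A} says that only $O(d\log^2n)$ of them can be crossings between paired real branches.

The second result shows that the criterion of \cite{GMV} gives a nearly optimal bound without any Wronskian having to be checked.

\begin{bigtheo}\label{B}
Let $A$ be a real polynomial of degree $n\geqslant2$ with nondegenerate real critical points, and set $N(d)=300\,d\,(\log_2n)^2$. There exists $d_0=d_0(A)$ with the following property. If $d\geqslant d_0$, $f$ is a real polynomial of degree at most $d$, and $s>mN(d)$, then the Abelian integrals
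\[
 I(h)=\int_{\gamma_h}f(x)\,y^{2s-1}dx,\qquad \gamma_h\subset\{A(x)+y^{2m}=h\},
\]
have in total at most $N(d)$ isolated zeros, counted with multiplicities, on the period annuli of all the centers.
\end{bigtheo}

A logarithm cannot be avoided in either theorem. The example is an adaptation of the doubling construction of Christopher and Lloyd \cite{CL}.

\begin{bigtheo}\label{C}
Let $n=2^r\geqslant4$, $d\geqslant n$ and $A=-T_n$, where $T_n$ is the Chebyshev polynomial. For any $m,s\geqslant1$ there is a real polynomial $Q$ of degree at most $d$ whose balances have in total at least $\frac12(r-1)d-n$ simple zeros on the wells of $A$, and such that the same is true for the integrals of Theorem~\ref{B} with $f=A'Q$.
\end{bigtheo}

Let us say clearly what is not proved. The bounds are asymptotic in $d$, and the threshold depends on $A$; the case of $d$ comparable to $n$ remains open. Theorem~\ref{B} needs $s$ large, as does the criterion it uses, and we have no such bound for $s=1$. We have not tried to optimize the constant $260$, which improves on B\'ezout's bound only for large $n$ (for instance $n\geqslant2^{18}$).

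The idea of the proof is to look at all the $n$ values of $Q$ on a fibre of $A$. As $d\to\infty$, the functions $\frac1d\log|Q(x_i)-Q(x_j)|$ converge to subharmonic functions that satisfy the ultrametric inequality. This passage to the limit follows the method of Eremenko and Sodin \cite{ES}. Adding the limits over all pairs gives B\'ezout's bound. We form instead a nonlinear combination of them, an entropy, in which each point has bounded total weight. We prove that the entropy is still subharmonic, and that its mass on the real axis detects the zeros of every pair of \emph{real} branches.

Section~\ref{S2} introduces the entropy and proves the convexity inequalities that we need. Section~\ref{S3} contains the proofs of the three theorems, and Section~\ref{S4} gives two applications. The Appendix collects the facts from analysis used along the way.

\section{Ultrametrics and their entropy}\label{S2}

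Throughout this section $E$ is a set with $b\geqslant2$ elements and $0<\ep\leqslant1$. For partitions of $E$ we write $\Pi'\leqslant\Pi$ if $\Pi'$ refines $\Pi$, and $\Pi'\wedge\Pi''$ for the coarsest common refinement. We set
\[
 G(\Pi)=\sum_{C\in\Pi}|C|^{1+\ep},\qquad W=b^{1+\ep}-b .
\]
Thus $G$ increases from $b$ to $b+W$ as the partition becomes coarser.

\begin{defi}
An \emph{ultrametric} on $E$ (in logarithmic scale) is a family $u=(u_{ij})_{i\ne j}$ in $[-\infty,\infty)$ such that $u_{ij}=u_{ji}$ and $u_{ik}\leqslant\max(u_{ij},u_{jk})$. For $t\in\R$, let $\Pi_t(u)$ be the partition in which $i\ne j$ lie in the same class if and only if $u_{ij}\leqslant t$. The \emph{entropy} of $u$ is
\begin{equation}\label{phi}
 \Phi(u)=\int_0^\infty\bigl(b^{1+\ep}-G(\Pi_t(u))\bigr)dt-\int_{-\infty}^0\bigl(G(\Pi_t(u))-b\bigr)dt .
\end{equation}
\end{defi}

Clearly $\Phi$ is nondecreasing in $u$ and commutes with decreasing limits. Moreover $\Phi(cu+c')=c\,\Phi(u)+Wc'$ for $c>0$ and $c'\in\R$. If $u$ is finite, then
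\begin{equation}\label{lin}
 \Phi(u)=\int_\R t\,dG(\Pi_t(u))=\sum c_{ij}u_{ij},
\end{equation}
with coefficients $c_{ij}\geqslant0$ that depend only on the way the numbers $u_{ij}$ are ordered.

If $\tau$ is an involution of $E$ (possibly the identity), a \emph{real matching} is a set of pairwise disjoint two-element subsets of $E$ all of whose points are fixed by $\tau$. For $\Pi',\Pi''\leqslant\Pi$ we put
\[
 \delta(\Pi;\Pi',\Pi'')=G(\Pi)+G(\Pi'\wedge\Pi'')-G(\Pi')-G(\Pi'').
\]
Part $(a)$ of the next lemma is the subadditivity of the entropy of degree $1+\ep$, due to Dar\'oczy \cite{Dar}. Part $(b)$ is the point where reality enters, and it is the reason for not using Shannon's entropy.

\begin{lem}\label{defect}
\begin{enumerate}[$(a)$]
\item We have $\delta(\Pi;\Pi',\Pi'')\geqslant0$. This number does not increase if $\Pi'$ or $\Pi''$ is replaced by a coarser partition that still refines $\Pi$.
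\item Assume that $\tau\Pi=\Pi$. If a real matching consists of $M$ pairs, each contained in a class of $\Pi$ and separated by $\Pi'\leqslant\Pi$, then $\delta(\Pi;\Pi',\tau\Pi')\geqslant\ep^2M/32$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\delta$ is a sum over the classes of $\Pi$, we consider one class $C$, of size $c$. For a probability vector $p$ let $S(p)=1-\sum p_\beta^{1+\ep}$, which is concave and nonnegative. Let $r_\alpha$ be the sizes of the classes of $\Pi'$ in $C$. Let $p$ be the distribution of the points of $C$ among the classes of $\Pi''$, and let $p^\alpha$ be that of the points of the $\alpha$-th class. Then $cp=\sum r_\alpha p^\alpha$, and the contribution of $C$ to $\delta$ is
\begin{equation}\label{two}
 c^{1+\ep}S(p)-\sum r_\alpha^{1+\ep}S(p^\alpha)
 =\sum r_\alpha(c^\ep-r_\alpha^\ep)S(p^\alpha)+c^\ep\Bigl(cS(p)-\sum r_\alpha S(p^\alpha)\Bigr).
\end{equation}
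Both terms on the right are nonnegative. If $\Pi'\leqslant\widetilde\Pi\leqslant\Pi$, then
\[
 \delta(\Pi;\Pi',\Pi'')=\delta(\Pi;\widetilde\Pi,\Pi'')+\delta(\widetilde\Pi;\Pi',\widetilde\Pi\wedge\Pi''),
\]
and $(a)$ follows.

To prove $(b)$, suppose that $C$ contains $M_C\geqslant1$ of the pairs, so that $\tau C=C$. Colouring the classes of $\Pi'$ at random with two colours separates each pair with probability $1/2$. Hence $C$ has a subset $R$, which is a union of classes of $\Pi'$, that separates at least $M_C/2$ pairs and has size $r\leqslant c/2$. Then $k=|R\cap\tau R|\geqslant M_C/2$. By $(a)$ we may replace the two partitions of $C$ by $\{R,C\setminus R\}$ and $\{\tau R,C\setminus\tau R\}$.

Now $S(x)=1-x^{1+\ep}-(1-x)^{1+\ep}$, to be evaluated at $r/c$ for $p$ and at $k/r$ for the class $R$. From $1-2^{-\ep}\geqslant\ep/2$ and concavity we get $S(x)\geqslant\ep\min(x,1-x)$ and $c^\ep-r^\ep\geqslant\ep/2$. So, if $k\leqslant3r/4$, the first term in \eqref{two} is at least
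\[
 \tfrac12\ep^2\min(k,r-k)\geqslant\ep^2k/6 .
\]
If $k>3r/4$ we use that $S''\leqslant-2\ep$, which shows that the second term is at least
\[
 \ep\, r\,(k/r-r/c)^2\geqslant\ep k/16 .
\]
In both cases $C$ contributes at least $\ep^2M_C/32$.
\end{proof}

The first assertion of the following lemma is analogous to the convexity of the Lov\'asz extension of a submodular function \cite{Lov}.

\begin{lem}\label{mid}
Let $u^+,u^-,u^0$ be finite ultrametrics with $2u^0\leqslant u^++u^-$. Then $\Phi(u^+)+\Phi(u^-)\geqslant2\Phi(u^0)$. If in addition $u^-_{ij}=u^+_{\tau i,\tau j}$ and $u^0_{ij}=u^0_{\tau i,\tau j}$, then for every real matching $\mathcal M$,
\[
 \Phi(u^+)+\Phi(u^-)-2\Phi(u^0)\geqslant\frac{\ep^2}{32}\sum_{\{i,j\}\in\mathcal M}\bigl(u^+_{ij}+u^-_{ij}-2u^0_{ij}\bigr).
\]
\end{lem}

\begin{proof}
Write $\Pi^\pm_t$ and $\Pi^0_t$ for the three families of partitions, and let $\Pi(a,c)=\Pi_a^+\wedge\Pi_c^-$. By Lemma~\ref{defect}$(a)$, the function $G(\Pi(a,c))-b$ has nonnegative increments on rectangles. Hence it equals $\nu(K(a,c))$, where $K(a,c)=(-\infty,a]\times(-\infty,c]$ and $\nu$ is a positive measure of mass $W$ with finite support. The marginals of $\nu$ are $dG(\Pi^\pm_t)$. Therefore \eqref{lin} gives
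\begin{equation}\label{gap}
 \frac{\Phi(u^+)+\Phi(u^-)}2-\Phi(u^0)=\int_\R\Bigl(G(\Pi^0_t)-b-\nu\{a+c\leqslant2t\}\Bigr)dt .
\end{equation}

We claim that if $\Pi(a_i,c_i)\leqslant\Pi$ for $i=1,\dots,l$, then
\begin{equation}\label{stair}
 \nu\Bigl(\bigcup_iK(a_i,c_i)\Bigr)\leqslant G(\Pi)-b .
\end{equation}
This is clear for $l=1$. In general we may assume that $a_1<\dots<a_l$ and $c_1>\dots>c_l$. By induction, the union of the first $l-1$ quadrants has measure at most $G(\Pi')-b$, where $\Pi'=\Pi\wedge\Pi^+_{a_{l-1}}$. This union meets the last quadrant in $K(a_{l-1},c_l)$, and $\Pi(a_{l-1},c_l)=\Pi'\wedge\Pi(a_l,c_l)$. So \eqref{stair} follows from $\delta(\Pi;\Pi',\Pi(a_l,c_l))\geqslant0$.

Fix $t$. The hypothesis means that $\Pi(a,c)\leqslant\Pi^0_t$ whenever $a+c\leqslant2t$. This half-plane is the union of its two parts $\{a\leqslant t\}$ and $\{c\leqslant t\}$, which intersect in $K(t,t)$. We apply \eqref{stair} to the quadrants whose corners are the atoms of $\nu$ in each part. It shows that the parts have measure at most $G(\Pi^0_t\wedge\Pi^+_t)-b$ and $G(\Pi^0_t\wedge\Pi^-_t)-b$, respectively. Since $\Pi(t,t)\leqslant\Pi^0_t$, the integrand in \eqref{gap} is at least
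\[
 \delta\bigl(\Pi^0_t;\ \Pi^0_t\wedge\Pi^+_t,\ \Pi^0_t\wedge\Pi^-_t\bigr)\geqslant0 .
\]
In the symmetric case, Lemma~\ref{defect}$(b)$ bounds this from below by $\ep^2/32$ times the number of pairs in $\mathcal M$ with $u^0_{ij}\leqslant t<u^+_{ij}$. It remains to integrate in $t$ and to note that $u^+_{ij}=u^-_{ij}$ on $\mathcal M$.
\end{proof}

\section{Proof of the main results}\label{S3}

We denote by $\mu[v]=\frac1{2\pi}\Delta v$ the Riesz measure of a subharmonic function $v$. A \emph{subharmonic ultrametric} on a plane domain is a family of subharmonic functions $u_{ij}\not\equiv-\infty$ that forms an ultrametric on $E$ at every point. The labels (F1)--(F4) refer to the Appendix.

\begin{prop}\label{sub}
If $u$ is a subharmonic ultrametric, then $\Phi(u)$ is subharmonic and not identically $-\infty$.
\end{prop}

\begin{proof}
The last assertion follows from $\Phi(u)\geqslant W\min u_{ij}$. The first is local and passes to decreasing limits. Replacing $u_{ij}$ by $\max(u_{ij},-T)$, we may thus assume that $u$ is bounded. On a smaller disc we use the sup-convolutions, as in \cite{Jen},
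\[
 u^\eta_{ij}(z)=\sup_{|w|\leqslant\rho}\bigl(u_{ij}(z+w)-|w|^2/\eta\bigr),
\]
with $\rho$ small and fixed. They decrease to $u_{ij}$ as $\eta\downarrow0$. For $\eta$ small only $|w|\leqslant\rho/2$ matters, so $u^\eta_{ij}+|z|^2/\eta$ is convex. Being a continuous supremum of subharmonic functions, $u^\eta_{ij}$ is subharmonic. Being a supremum of ultrametrics, $u^\eta$ is an ultrametric. It suffices to treat $u^\eta$.

By Lemma~\ref{mid}, the continuous function
\[
 \Phi(u^\eta)+W|z|^2/\eta=\Phi\bigl(u^\eta+|z|^2/\eta\bigr)
\]
is midpoint convex, hence convex. By (F3), $\Delta\Phi(u^\eta)$ is a measure with nonnegative singular part, and its density is given almost everywhere by the second order expansion of $\Phi(u^\eta)$.

Split the disc into finitely many measurable sets, on each of which the ordering of the $u^\eta_{ij}$ is fixed. On such a set $\Phi(u^\eta)=\sum c_{ij}u^\eta_{ij}$ with constants $c_{ij}\geqslant0$, by \eqref{lin}. At almost every point of the set it has density one and all these functions have second order expansions. The expansions of the two sides must then coincide. So the density of $\Delta\Phi(u^\eta)$ is $\sum c_{ij}\Delta u^\eta_{ij}\geqslant0$ almost everywhere.
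\end{proof}

\begin{prop}\label{real}
Let $u$ be a subharmonic ultrametric on a disc centered on $\R$, and let $\tau$ be an involution of $E$ such that $u_{\tau i,\tau j}(\bar z)=u_{ij}(z)$. For every real matching $\mathcal M$, the restrictions of the Riesz measures to $\R$ satisfy
\[
 \mu[\Phi(u)]\big|_\R\geqslant\frac{\ep^2}{32}\sum_{\{i,j\}\in\mathcal M}\mu[u_{ij}]\big|_\R .
\]
\end{prop}

\begin{proof}
For $y>0$ put $D_yv(x)=v(x+iy)+v(x-iy)-2v(x)$, and let $e_y(x)\geqslant0$ be the largest of the negative parts of the numbers $D_yu_{ij}(x)$. For almost every $x$ all the values involved are finite, and Lemma~\ref{mid} applies to $u^\pm=u(x\pm iy)$ and $u^0=u(x)-e_y(x)/2$. It gives
\[
 D_y\Phi(u)+We_y\geqslant\frac{\ep^2}{32}\sum_{\{i,j\}\in\mathcal M}D_yu_{ij}.
\]
We integrate against a continuous function $\chi\geqslant0$ with compact support, divide by $2\pi y$ and let $y\to0$. By (F4) the term with $e_y$ tends to zero, and the other terms tend to the integrals of $\chi$ against the measures in the statement.
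\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $Q_k\in L(kD)$, with $k$ running through an infinite set, and put $d_k=k\deg D$. It is enough to bound $\limsup Z(Q_k)/d_k$ along a subsequence, so we pass to subsequences freely.

Let $\Sigma\subset\PP^1$ be a finite set, symmetric under conjugation, that contains $\infty$, the critical values of $A$, and the images of the points of $D$ and of the endpoints of the arcs of $U$. Put $\Omega=\PP^1\setminus\Sigma$. We cut $U$ at the points above $\Sigma$. Each resulting arc is mapped homeomorphically onto a component of $\R\setminus\Sigma$, and $\sigma$ arranges these arcs in pairs.

For $\xi\in X$ let $e(\xi)$ be the ramification index of $A$, and let
\[
 \kappa(\xi)=\frac{\operatorname{mult}_\xi D}{e(\xi)\deg D},\qquad\text{so that}\qquad\sum_\xi e(\xi)\kappa(\xi)=1 .
\]
Near a point $p\in\Sigma$ we use a local coordinate $z$ centered at $p$. A sheet $x$ of $A$ that tends to $\xi$ is given the number $\kappa(x)=\kappa(\xi)$. On this sheet $Q_k=O(|z|^{-d_k\kappa(x)})$.

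\medskip
\emph{Step 1: passage to the limit.}
Let $Y$ be the finite covering of $\Omega$ formed by the pairs $(x,x')$ of distinct points in a fibre of $A$. The function $q_k(x,x')=Q_k(x)-Q_k(x')$ is holomorphic on $Y$. On each component $Y_\alpha$ we may assume that $q_k\equiv0$ either for all $k$ or for none. In the second case let $m_{\alpha,k}$ be the maximum of $d_k^{-1}\log|q_k|$ on the part of $Y_\alpha$ above a fixed closed disc $K\subset\Omega$ centered on $\R$. The maximum principle on the compactification of $Y_\alpha$ gives
\begin{equation}\label{BW}
 d_k^{-1}\log|q_k|-m_{\alpha,k}\leqslant g_\alpha .
\end{equation}
Here $g_\alpha$ is the continuous function on $Y_\alpha$, independent of $k$, that vanishes above $K$, is harmonic elsewhere, and equals $\max(\kappa(x),\kappa(x'))\log|1/z|+O(1)$ at the punctures. By (F1) we may assume that the left side of \eqref{BW} converges, in $L^1_{\rm loc}$ and almost everywhere, to a subharmonic function that is not identically $-\infty$.

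We may also assume that every difference $m_{\alpha,k}-m_{\beta,k}$ converges in $[-\infty,\infty]$. We put two components at the same \emph{level} if this limit is finite, and number the levels $1,\dots,L$ by decreasing size. The components on which $q_k\equiv0$ get level $L+1$; they contribute no isolated zeros. For $\ell\leqslant L$ choose a component $Y_\alpha$ of level $\ell$ and set $M_{\ell,k}=m_{\alpha,k}$. Then the functions
\[
 d_k^{-1}\log|q_k|-M_{\ell,k}
\]
converge to a subharmonic function $v$ on the components of level $\ell$. They tend to $-\infty$ locally uniformly on the components of level $>\ell$, and to $+\infty$ almost everywhere on those of level $<\ell$.

Write $x\sim_\ell x'$ if $x=x'$ or if $(x,x')$ has level $>\ell$. By the triangle inequality this is an equivalence relation on each fibre. It is invariant under $\tau$ and under the monodromy. The monodromy is transitive, so all the classes have the same size $n_\ell$. We have $n_0=n$, and the integers $b_\ell=n_{\ell-1}/n_\ell\geqslant2$ satisfy
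\begin{equation}\label{prod}
 b_1b_2\cdots b_L\leqslant n .
\end{equation}

\medskip
\emph{Step 2: the entropy of a level.}
Fix $\ell\leqslant L$, and let $b=b_\ell$ and $\ep=1/\log_2b$, so that $b^\ep=2$. We call the classes of $\sim_\ell$ \emph{groups} and those of $\sim_{\ell-1}$ \emph{blocks}. Each block consists of $b$ groups.

Let $x$ and $x'$ lie in different groups of one block. The triangle inequality shows that, almost everywhere, $v(x,x')$ depends only on the two groups and satisfies the ultrametric inequality. By (F2) this holds everywhere. So, locally on $\Omega$, each block $B$ carries a subharmonic ultrametric $u^B$ on its set of groups. By Proposition~\ref{sub},
\[
 \Psi=\sum_B\Phi(u^B)
\]
is subharmonic on $\Omega$. It is single valued because the monodromy merely relabels blocks and groups.

Let $J$ be a component of $\R\setminus\Sigma$, and consider the pairs of arcs above $J$ that are exchanged by $\sigma$ and have level $\ell$. Each of them joins two groups of one block, and these groups and this block are $\tau$-invariant. A group has $n_\ell$ sheets, and each sheet belongs to at most one pair. So the pairs are the edges of a multigraph of degree at most $n_\ell$ on the groups, and a greedy colouring splits them into at most $2n_\ell$ real matchings. Since $Q_k$ is real, Proposition~\ref{real} applies to each invariant block, and yields
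\begin{equation}\label{inside}
 \sum_{\text{pairs above }J}\mu[v](J)\leqslant64\,\ep^{-2}\,n_\ell\;\mu[\Psi](J).
\end{equation}

\medskip
\emph{Step 3: the total mass.}
Let $p\in\Sigma$. A pair of sheets $(x,x')$ of level $\ell$ near $p$ determines a punctured disc in $Y$. Let $\lambda(x,x')$ be the limit, as $r\to0$, of the maximum of $v$ on the circle of this disc above $|z|=r$, divided by $\log(1/r)$. By \eqref{BW} and (F2), $\lambda$ is finite and
\[
 \lambda(x,x')\leqslant\max(\kappa(x),\kappa(x')),\qquad v\leqslant\lambda(x,x')\log|1/z|+O(1).
\]
The numbers $\lambda$ are invariant under the monodromy around $p$, and they define an ultrametric $\lambda^B$ on the groups of each block. Hence $\Psi\leqslant\Lambda_p\log|1/z|+O(1)$, where $\Lambda_p=\sum_B\Phi(\lambda^B)$. Thus $\Psi+\Lambda_p\log|z|$ extends subharmonically to $p$. The Laplacian of $\Psi$ has total mass zero on the sphere, so
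\[
 \mu[\Psi](\Omega)\leqslant\sum_{p\in\Sigma}\Lambda_p .
\]

We estimate $\Phi(\lambda^B)$ by means of \eqref{phi}. Let $t>0$. The groups of $B$ that contain a sheet with $\kappa\leqslant t$ all lie in one class of $\Pi_t(\lambda^B)$. If there are $j$ other groups, then
\[
 b^{1+\ep}-G(\Pi_t(\lambda^B))\leqslant b^{1+\ep}-(b-j)^{1+\ep}\leqslant(1+\ep)b^\ep j\leqslant4j,
\]
and $jn_\ell$ is at most the number of sheets of $B$ with $\kappa>t$. Now let $t<0$. Since $2^\ep-1\geqslant\ep/2$, the number $G(\Pi_t(\lambda^B))-b$ is at least $\ep/2$ times the number of groups that are not alone in their class. Let $N_p(t)$ be the number of sheets $x$ at $p$ such that $\lambda(x,x')\leqslant t$ for some pair $(x,x')$ of level $\ell$. Summing over $B$ and $p$, and using $\sum e(\xi)\kappa(\xi)=1$, we obtain
\begin{equation}\label{budget}
 n_\ell\,\mu[\Psi](\Omega)+\frac\ep2\sum_{p\in\Sigma}\int_{-\infty}^0N_p(t)\,dt\leqslant4 .
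\end{equation}

\medskip
\emph{Step 4: the zeros.}
The Riesz measure of $d_k^{-1}\log|q_k|$ counts the zeros of $q_k$ with weight $1/d_k$, and it converges weakly to $\mu[v]$. So on a compact subinterval of $J$ the number of zeros of a pair, divided by $d_k$, has upper limit at most $\mu[v](J)$.

It remains to consider the ends of the arcs. Take a pair of arcs of level $\ell$ that tend to points $\xi,\xi'\in X_\R$ above $p\in\Sigma$, and let $e$ be the degree of the corresponding punctured disc of $Y$. If $\xi=\xi'$ then $e=e(\xi)$. Otherwise $e\leqslant2$, by (H). In both cases $e\leqslant2\min(e(\xi),e(\xi'))$. Put $\kappa^*=\max(\kappa(\xi),\kappa(\xi'))$. The functions
\[
 d_k^{-1}\log|q_k|-M_{\ell,k}+\kappa^*\log|z|
\]
are subharmonic on the full disc and uniformly bounded above, by \eqref{BW}. By (F1) they converge there to $v+\kappa^*\log|z|$, whose Riesz measure has an atom $e(\kappa^*-\lambda)$ at the center. Therefore the zeros above $|z|\leqslant r$ contribute to $\limsup Z(Q_k)/d_k$ at most
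\[
 e\kappa^*+e\max(-\lambda,0)+o(1)\qquad(r\to0).
\]
This includes a possible zero at the center, in case the center is a point at which $U$ was cut.

Each point of $X_\R$ is the limit of at most two ends of arcs. So the sum of $e\kappa^*$ over all ends of pairs, of all levels, is at most $4\sum e(\xi)\kappa(\xi)=4$. Next, if $\lambda\leqslant t$ for an end at $\xi$, then by monodromy invariance all the $e(\xi)$ sheets at $\xi$ are counted in $N_p(t)$. So the sum of $e\max(-\lambda,0)$ over the ends of level $\ell$ is at most $4\sum_p\int_{-\infty}^0N_p(t)\,dt$.

Leaving aside the terms $e\kappa^*$, it follows from \eqref{inside} and \eqref{budget} that level $\ell$ contributes at most
\[
 64\,\ep^{-2}n_\ell\,\mu[\Psi](\Omega)+4\sum_p\int_{-\infty}^0N_p(t)\,dt\leqslant256\,\ep^{-2}=256\,(\log_2b_\ell)^2 .
\]
By \eqref{prod} we conclude that
\[
 \limsup\frac{Z(Q_k)}{d_k}\leqslant4+256\sum_\ell(\log_2b_\ell)^2\leqslant260\,(\log_2n)^2 .\qedhere
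\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For each local minimum $c$ of $A$, let $(x_\ell,x_r)$ be the projection of its period annulus on the $x$-axis and let $\sigma$ be the associated involution. These intervals are pairwise disjoint. With the minima removed, they form a set $U$ to which Theorem~\ref{A} applies.

Let $P(h)=\prod(h-A(\zeta))$, where $\zeta$ runs over the complex roots of $A'$ with their multiplicities. Then $Q=f\,P(A)/A'$ is a real polynomial of degree at most $d+n^2$, and
\[
 \B_\sigma(Q)=P(A)\,\varphi,\qquad\text{where }\varphi=\B_\sigma(f/A').
\]
Let $N_c$ be the number of isolated zeros of $\varphi$ on $(c,x_r)$, counted with multiplicities. By Theorem~\ref{A}, $\sum_cN_c\leqslant N(d)$ once $d$ is large in terms of $A$.

We now show that $I$ has at most $N_c$ isolated zeros on the annulus of $c$, by the idea used in \cite{MV}. Taking $t=A(x)$ as a variable on each side of $c$ gives
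\begin{equation}\label{abel}
 I(h)=\pm2\int_{A(c)}^h\varphi\bigl(x(t)\bigr)\,(h-t)^{\frac{2s-1}{2m}}dt,\qquad x(t)\in(c,x_r).
\end{equation}
So $I$ depends only on $\varphi$, and linearly, and we may assume that $\varphi\not\equiv0$. Let $p$ be the monic polynomial of degree $N_c$ whose roots are the values of $A$ at the zeros of $\varphi$ on $(c,x_r)$. Since $A'\varphi=f-(f\circ\sigma)\sigma'$ and $\varphi\circ\sigma=-\varphi$, the functions
\[
 f_i=\frac{A'\varphi\,A^i}{2\,p(A)},\qquad i=0,\dots,N_c,
\]
are analytic on $(x_\ell,x_r)$, and $\B_\sigma(f_i/A')=A^i\varphi/p(A)$. These balances are the powers of a monotone function times a nonvanishing one, so they form a complete Chebyshev system on $(c,x_r)$.

Theorem B of \cite{GMV}, in the case $B=1$, states that if the balances $\B_\sigma(f_i/A')$ of $N+1$ analytic functions form such a system and $s>m(N-1)$, then every nontrivial combination of the integrals $\int_{\gamma_h}f_i\,y^{2s-1}dx$ has at most $N$ zeros, counted with multiplicities. It applies here because $s>mN(d)\geqslant mN_c$. By \eqref{abel}, $I$ is such a combination, with the coefficients of $p$.
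\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Put $x=\cos\theta$, so that $A=-\cos n\theta$. The minima of $A$ are the points $\theta_0=\pi j/2^i$ with $1\leqslant i\leqslant r-1$ and $j$ odd, $0<j<2^i$. Thus there are $2^{i-1}$ wells of each type $i$, and in each of them the involution is $\theta\mapsto2\theta_0-\theta$. Consider
\[
 Q_i=T_{2^{i-1}}\sum_{j=0}^{l_i}c_{ij}\,(1+T_{2^i})^j,\qquad l_i=[d/2^i]-1,
\]
which has degree at most $d$. In a well of type $i$, the polynomials $Q_{i'}$ with $i'>i$ are invariant under the involution, while $Q_i$ changes sign.

The balance of the $j$-th term of $Q_i$ is the same function of $t=A$ in all the wells of type $i$, up to a sign independent of $j$. It vanishes at $t=-1$ to order exactly $j+1/2$. Hence the transforms \eqref{abel} of these terms also vanish to distinct orders. Choose the $c_{ij}$ with alternating signs and $0<|c_{i0}|\ll|c_{i1}|\ll\cdots$. Then both the balance of $Q_i$ and its transform have $l_i$ simple zeros near $-1$ in every well of type $i$.

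For $\eta>0$ small, all these zeros persist for $Q=\sum_i\eta^{r-i}Q_i$. Their number is
\[
 \sum_{i=1}^{r-1}2^{i-1}l_i\geqslant\tfrac12(r-1)d-n .\qedhere
\]
\end{proof}

\section{Applications}\label{S4}

In both examples $A$ is a real polynomial of degree $n\geqslant2$ with nondegenerate real critical points, and $o(1)$ refers to $d\to\infty$ with $A$ fixed.

\begin{ex}
Let $x_1(h)$ and $x_2(h)$ be two distinct real roots of $A(x)=h$ that depend continuously on $h$ in an interval of regular values. Gavrilov and Movasati \cite{GM} ask for the number of zeros of the integral $Q(x_1(h))-Q(x_2(h))$ with $\deg Q\leqslant d$. Take for $U$ the two arcs described by the roots and for $\sigma$ the map that exchanges them. Theorem~\ref{A} gives at most
\[
 \bigl(260\,(\log_2n)^2+o(1)\bigr)\,d
\]
isolated zeros. For generic $A$ the space of these integrals has dimension $d-[d/n]$. So it is asymptotically Chebyshev up to a factor $O(\log^2n)$, whereas the estimate in \cite{GM} leaves a factor of order $n$.
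\end{ex}

\begin{ex}
Consider the piecewise Hamiltonian system given by a polynomial $H^+$ in $y>0$ and a polynomial $H^-$ in $y<0$. Suppose that $H^+(x,0)=A(x)$ and that $H^-$ has degree at most $d$. Let $U$ be the set of endpoints of the arcs of orbits of $H^+$ that lie in $y>0$ and meet the line $y=0$ transversally at both ends. It is open and semialgebraic, hence a finite union of intervals, and $A'$ does not vanish on it. Let $\sigma$ exchange the two ends of each arc.

A limit cycle that meets the line at exactly two points, crossing it transversally from both sides, gives an isolated zero of the balance of $Q=H^-(x,0)$. Hence, for fixed $H^+$, there are at most $(260\,(\log_2n)^2+o(1))\,d$ such limit cycles in the whole plane, uniformly in $H^-$. This count involves no small parameter.
\end{ex}

\section{Appendix}

\subsection{Subharmonic and convex functions}

The first two facts below can be found in \cite[Chapter III]{Hor}, and the third in \cite[Sections 6.3 and 6.4]{EG}.
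\begin{itemize}
\item[(F1)] Let $v_k$ be subharmonic and locally uniformly bounded above on a connected Riemann surface. Then either $v_k\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v\not\equiv-\infty$. In the second case the Riesz measures converge weakly along that subsequence.
\item[(F2)] An inequality between subharmonic functions that holds almost everywhere holds everywhere. A subharmonic function $v\not\equiv-\infty$ that is bounded above on a punctured disc extends to the disc. Its maximum $M(r)$ on $|w|=r$ is a convex function of $\log r$. The quotient $M(r)/\log r$ tends to $a=\mu[v](\{0\})$ as $r\to0$, and $v\leqslant a\log|w|+O(1)$.
\item[(F3)] The distributional Hessian of a convex function is a measure with values in the positive semidefinite matrices. The function has a second order Taylor expansion at almost every point, and its quadratic part is given by the density of the absolutely continuous part of that measure (Alexandrov's theorem).
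\end{itemize}

\subsection{The Riesz measure on a line}

Recall that $D_yv(x)=v(x+iy)+v(x-iy)-2v(x)$.
\begin{itemize}
\item[(F4)] Let $v\not\equiv-\infty$ be subharmonic on a disc centered on $\R$, and let $\chi\geqslant0$ be continuous with compact support in its real diameter. As $y\downarrow0$,
\[
 \frac1{2\pi y}\int\chi\,D_yv\,dx\to\int_\R\chi\,d\mu[v],\qquad
 \frac1y\int\chi\,\max(-D_yv,0)\,dx\to0 .
\]
\end{itemize}

\begin{proof}
Near the support of $\chi$, write $v$ as the logarithmic potential of a finite measure plus a harmonic function. The harmonic part contributes $O(y^2)$ to $D_yv$. For real $\zeta$ we have
\[
 D_y\log|\cdot-\zeta|=\log\bigl(1+y^2/(x-\zeta)^2\bigr)\geqslant0,
\]
and this function divided by $2\pi y$ is an approximate identity at $\zeta$. For non-real $\zeta$,
\[
 \bigl\|D_y\log|\cdot-\zeta|\bigr\|_{L^1(\R)}\leqslant Cy\min\bigl(1,\,y/|\operatorname{Im}\zeta|\bigr).
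\]
This follows by scaling if $|\operatorname{Im}\zeta|\leqslant2y$, and from Taylor's formula otherwise. By dominated convergence, the part of the measure off the real axis contributes $o(y)$ in $L^1$. Both limits follow.
\end{proof}

\end{document}
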